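\documentclass[leqno]{article}
\usepackage{latexsym,amsmath,amsfonts,mathrsfs,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{{\cal H}}
\def\LL{\mathscr L}
\def\e{\epsilon}
\def\bs{\backslash}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\operatorname{tr}}
\def\adj{\operatorname{adj}}
\def\dist{\operatorname{dist}}
\def\qed{\hfill$\Box$\bigskip}
\def\nd{\noindent Proof. }
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\begin{center}\Large\textbf{A counting proof of the topological minimality of almost orthogonal unions of planes}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\centerline{\large\textbf{Abstract.}}

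We give a short proof of Liang's theorem that a union of $m$ almost orthogonal $d$-planes in $\R^{md}$ is topologically minimal, for all $m,d\ge 2$. We count the points of a competitor in the fibres of finitely many linear maps. This gives a stability inequality for the orthogonal union, and the theorem follows by a linear change of variables. No existence or regularity theorem for minimal sets is needed, and all dimensions are treated together.

\bigskip

\section{Introduction and preliminaries}

\subsection{Introduction}

The subject of this article is a family of singular solutions of Plateau's problem in the setting of sets. Following Almgren \cite{Al76}, a closed set is called minimal when compactly supported Lipschitz deformations cannot lower its Hausdorff measure. Liang \cite{topo} introduced the stronger notion of topological minimality, where one compares with every compact modification that remains linked with the same distant spheres (Definition \ref{competitor}). Minimal cones model the singularities of these sets, and few of them are known in codimension greater than one.

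The minimality of an orthogonal union of planes of dimension at least 2 follows from a projection inequality of Morgan \cite{Mo84}. When the angles are small, the union is not minimal \cite{La94}. We give a new proof of the following result on angles close to $\frac\pi2$.

\begin{thm}[Liang, \cite{planes} Theorem 1.1]\label{main}
Let $d\ge 2$ and $m\ge 2$. There is $\theta=\theta(m,d)\in]0,\frac\pi2[$ with the following property. If $P^1,\cdots,P^m$ are $d$-dimensional subspaces of $\R^{md}$, and all characteristic angles between $P^i$ and $P^j$ exceed $\theta$ whenever $i\ne j$, then $\cup_{i=1}^mP^i$ is a topological minimal cone.
\end{thm}

For $m=d=2$, Almgren minimality was obtained earlier in \cite{2p}. The proofs in \cite{2p} and \cite{planes} go by contradiction. They combine an existence theorem for minimizers, a uniqueness theorem for the orthogonal union, the regularity theorems of Allard and David, a stopping time argument, and estimates for harmonic extensions. This scheme was extended to unions of other 2-dimensional cones in \cite{cones}. For $d\ge 3$ there is also Lawlor's method of area-nonincreasing retractions, which he applied to pairs of 3-planes (\cite{La91} Section 6.4; see also \cite{Liu}). That method does not cover $d=2$, and we know of no proof of the whole of Theorem \ref{main} other than the one in \cite{planes}.

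\medskip

Our proof works directly on an arbitrary competitor $F$. A linear change of variables makes the planes orthogonal, and turns the area into an integral $\int_F(1+f(T_xF))d\H^d$, where $f$ is a small smooth function of the tangent plane. So it is enough to prove that for the orthogonal union $P_0$, and a ball $B$ outside which $F=P_0$,
\be\label{idea}\Big|\int_{F\cap B}f(T_xF)-\int_{P_0\cap B}f(T_xP_0)\Big|\le C\|f\|_{C^2}\big[\H^d(F\cap B)-\H^d(P_0\cap B)\big].\ee

The inequality comes from one observation. The large spheres in the fibres of a linear map $\R^{md}\to\R^d$ define a homology class in the complement of $F$. \emph{If the points of $F$ that are alone in their fibres for two such maps form a set of positive measure, then the two classes agree up to sign.} We use this twice. For the orthogonal projections on the $m$ planes, it shows that the excess of area controls the mean square distance from $T_xF$ to these planes. For maps that mix two of the projections, it controls the first order terms of $f$.

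Lemma \ref{sum} below is Morgan's inequality, and combining it with the area formula is also the starting point of \cite{2p,planes}. Homology has been used to control how the pieces of a competitor overlap in \cite{YXY}, and recently in \cite{HLZ}, where sums of the basic cycles are tested as well as the cycles themselves. Our use of the classes $g_i\pm g_j$ is in the same spirit. We have not found the inequality \eqref{idea}, or its proof, in the literature.

\medskip

The article is arranged as follows. Subsection 1.2 contains the definitions and the textbook facts that we use. Section 2 is linear algebra. In Section 3 we prove the above observation, and in Section 4 we deduce a precise form of \eqref{idea}. Theorem \ref{main} is proved in Section 5. Section 6 records a corollary for anisotropic energies.

\subsection{Preliminaries}

We fix $m,d\ge 2$ and set $n=md$.

$B(x,r)$ denotes an open ball, and $B=B(0,1)\subset\R^n$;

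$\H^d$ is the $d$-dimensional Hausdorff measure, and $v(d)$ is the measure of the unit ball of $\R^d$;

$G(n,d)$ is the Grassmannian of unoriented $d$-subspaces of $\R^n$, and $\|\cdot\|$ is a fixed $C^2$ norm for functions on it;

$J_L(T)=|Lu_1\wedge\cdots\wedge Lu_d|$ is the Jacobian of a linear map $L$ on a plane $T\in G(n,d)$ with orthonormal basis $u_1,\cdots,u_d$.

Homology is singular homology with coefficients in $\Z$. The smallest characteristic angle between $P^i$ and $P^j$ is the least angle between a non-zero vector of $P^i$ and one of $P^j$. Thus the hypothesis of Theorem \ref{main} gives
\be\label{angle}|\langle u,u'\rangle|\le\cos\theta\,|u||u'|\mbox{ for }u\in P^i,\ u'\in P^j,\ i\ne j.\ee

\begin{defn}[Topological competitors and minimal sets, \cite{topo,planes}]\label{competitor}
Let $E\subset\R^n$ be closed, with locally finite $\H^d$ measure. A closed set $F$ is a topological competitor of $E$ if, for some ball $B'$,

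1) $F\bs B'=E\bs B'$;

2) every Euclidean $(n-d-1)$-sphere in $\R^n\bs(B'\cup E)$ which is non-zero in $H_{n-d-1}(\R^n\bs E)$ is non-zero in $H_{n-d-1}(\R^n\bs F)$.

The set $E$ is topologically minimal if $\H^d(E\bs F)\le\H^d(F\bs E)$ for all such $F$.
\end{defn}

We need three standard facts from geometric measure theory.

$1^\circ$ A closed set of locally finite $\H^d$ measure is the disjoint union of a $d$-rectifiable Borel set $R$ and a purely $d$-unrectifiable Borel set $W$ (\cite{Ma} Theorem 15.6). Up to a null set, $R$ is covered by countably many $d$-dimensional $C^1$ submanifolds $\Sigma$ (\cite{Fe} 3.2.29). The approximate tangent plane $T_x$ of $R$ equals $T_x\Sigma$ at almost every $x\in R\cap\Sigma$.

$2^\circ$ (Area formula, \cite{Fe} 3.2.20.) If $A\subset R$ is measurable and $L$ is linear, then
$$\int_AJ_L(T_x)d\H^d(x)=\int\sharp(A\cap L^{-1}(y))d\H^d(y).$$

$3^\circ$ (Besicovitch--Federer theorem, \cite{Ma} Theorem 18.1.) If $W$ is a purely $d$-unrectifiable Borel set with $\H^d(W)<\infty$, then its orthogonal projection on almost every plane of $G(n,d)$ is $\H^d$-null.

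\section{Some estimates for Jacobians}

Write the points of $\R^n=(\R^d)^m$ as $x=(x_1,\cdots,x_m)$. Let $P_0^i$ be the $i$-th factor, and set $P_0=\cup_iP_0^i$, $p_i(x)=x_i$ and $J_i=J_{p_i}$. A \emph{mixed projection} is a map
\be\label{mixed}L=p_i+Mp_j:\R^n\to\R^d,\mbox{ where }i\ne j\mbox{ and }M\in GL_d(\R).\ee
The word \emph{projection}, used alone, will mean one of the $p_i$ or a mixed projection.

\begin{lem}[cf. \cite{Mo84} Lemma 5.2]\label{sum}
We have $\sum_iJ_i\le 1$ on $G(n,d)$, with equality at each $P_0^l$.
\end{lem}

\nd Let $u_1,\cdots,u_d$ be an orthonormal basis of $T$. Since $d\ge 2$,
$$J_i(T)\le|p_iu_1||p_iu_2|\le\tfrac12(|p_iu_1|^2+|p_iu_2|^2).$$
The right-hand sides add up to 1. The equality at $P_0^l$ is clear.\qed

The planes $T$ near $P_0^l$ are the graphs $\{x:x_k=U_{kl}x_l\mbox{ for }k\ne l\}$, where the $U_{kl}$ are small $d\times d$ matrices. We use $U_l=(U_{kl})_{k\ne l}$ as coordinates near $P_0^l$. For a linear map $L(x)=\sum_kL_kx_k$ with values in $\R^d$,
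\be\label{chart}J_L(T)=\Big|\det\Big(L_l+\sum_{k\ne l}L_kU_{kl}\Big)\Big|\,\det\Big(Id+\sum_{k\ne l}U_{kl}^tU_{kl}\Big)^{-1/2}.\ee
In particular $1-J_l=\frac12|U_l|^2+O(|U_l|^4)$. Moreover $1-J_l$ is continuous on the compact space $G(n,d)$ and vanishes only at $P_0^l$. Hence
\be\label{quad}\mbox{a bounded function which is }O(|U_l|^2)\mbox{ near }P_0^l\mbox{ is }O(1-J_l)\mbox{ on }G(n,d).\ee
If $L$ vanishes on $P_0^l$, then $J_L=O(|U_l|^d)$ by \eqref{chart}. Since $d\ge 2$, we get
\be\label{kill}J_L\le C(L)(1-J_l)\mbox{ whenever }P_0^l\subset\ker L.\ee

The next lemma says that any function can be matched to first order at the $m$ planes by Jacobians of projections, with non-negative coefficients for the mixed ones.

\begin{lem}\label{decomp}
There are a finite set $\LL$ of mixed projections and a constant $C$, depending only on $m$ and $d$, such that every $f\in C^2(G(n,d))$ with $\|f\|\le 1$ can be written as
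$$f=\sum_{i=1}^ma_iJ_i+\sum_{L\in\LL}b_LJ_L+\rho,$$
with constants $|a_i|\le C$ and $0\le b_L\le C$, and a function $\rho$ such that $|\rho|\le C\min_l(1-J_l)$.
\end{lem}

\nd For an array $U=(U_1,\cdots,U_m)$, let $\lambda_f(U)$ be the sum over $l$ of the linear terms of $f$ at $P_0^l$, evaluated at $U_l$. For $L=p_i+Mp_j$, \eqref{chart} gives
$$\begin{array}{ll}J_L=1+\tr(MU_{ji})+O(|U_i|^2)&\mbox{ near }P_0^i,\\[3pt]
J_L=|\det M|\,(1+\tr(M^{-1}U_{ij}))+O(|U_j|^2)&\mbox{ near }P_0^j,\end{array}$$
and $J_L=O(|U_l|^2)$ near the other $P_0^l$. So the linear form associated to $J_L$ is
$$\lambda_L(U)=\tr(MU_{ji})+|\det M|\tr(M^{-1}U_{ij}).$$
The functions $J_i$ have no linear terms.

The forms $\lambda_L$ span the space of all linear forms in $U$. Indeed, suppose that they all vanish at $U$, and fix $i\ne j$. Set $\adj M=(\det M)M^{-1}$, and consider the two polynomials in $M$
$$\tr(MU_{ji})\pm\tr((\adj M)U_{ij}).$$
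One vanishes on the open set $\{\det M>0\}$, and the other on $\{\det M<0\}$. Hence both are identically zero. Adding them, we find $U_{ji}=0$. Thus $U=0$.

Choose a basis among the $\lambda_L$. Let $\LL$ consist of the corresponding maps $p_i+Mp_j$, together with the maps $p_i-Mp_j$. Replacing $M$ by $-M$ changes the sign of $\lambda_L$, so we can write $\lambda_f=\sum_{L\in\LL}b_L\lambda_L$ with $0\le b_L\le C$. Set $a_i=f(P_0^i)-\sum_Lb_LJ_L(P_0^i)$. Then the remainder $\rho$ has no constant or linear term at any $P_0^l$. It is therefore bounded, and $O(|U_l|^2)$ near $P_0^l$, uniformly in $f$. We conclude by \eqref{quad}.\qed

\section{Homology classes of fibres}

We first put the topological condition in a form that survives linear changes of variables. Let $E=\cup_iP^i$ be a union of $m$ subspaces of dimension $d$, and let $F$ be a closed set that coincides with $E$ outside a bounded set. Let $\Pi$ be an oriented affine $(n-d)$-plane such that $\Pi\cap E$ is finite. Then $\Pi\cap F$ is compact, and all the spheres and ellipsoids of $\Pi$ that surround $\Pi\cap F$ are homologous in $\Pi\bs F$. Denote their class by $[\Pi]\in H_{n-d-1}(\R^n\bs F)$. It is zero if $\Pi$ does not meet $F$.

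\begin{defn}We say that $F$ spans $E$ if $[\Pi]\ne 0$ whenever $\Pi\cap E$ is finite and non-empty.\end{defn}

\begin{rem}\label{span}
1) Every topological competitor of $E$ spans $E$. Indeed, such a $\Pi$ meets some $P^i$ in exactly one point. A large Euclidean sphere of $\Pi$ avoids $B'\cup E$ and generates $H_{n-d-1}(\R^n\bs P^i)$. So it is non-zero in $H_{n-d-1}(\R^n\bs E)$, and hence in $H_{n-d-1}(\R^n\bs F)$.

2) Suppose that $F$ spans $E$. Then $\Lambda(F)$ spans $\Lambda(E)$ for any linear isomorphism $\Lambda$. Also, $\varphi(F)$ spans $E$ for any homeomorphism $\varphi$ of $\R^n$ which is the identity outside a bounded set, because $\varphi$ fixes the large spheres.
\end{rem}

In the rest of this section and in the next one, we assume that
\be\label{setting}F\mbox{ spans }P_0,\quad F\bs B=P_0\bs B,\quad\H^d(F\cap B)<\infty.\ee
We write $F=R\cup W$ as in $1^\circ$, with $W\subset B$.

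Let us fix orientations. A projection $L$ identifies each plane $T$ such that $J_L(T)>0$ with $\R^d$, and thus orients it. We orient $\ker L$, and with it all the fibres of $L$, so that $T\oplus\ker L$ has the orientation of $\R^n$. This does not depend on $T$. If $L'$ is another projection with $J_{L'}(T)>0$, set $\e_T(L,L')=1$ if $L$ and $L'$ orient $T$ in the same way, and $\e_T(L,L')=-1$ otherwise. This sign is locally constant in $T$. Since both kernels are complements of $T$, there is a linear map $h_0:\ker L\to T$ such that
\be\label{slide}v\mapsto v+h_0(v)\mbox{ is an isomorphism from }\ker L\mbox{ to }\ker L',\mbox{ of sign }\e_T(L,L').\ee

\begin{lem}\label{classes}
For each projection $L$, the class $c_L=[L^{-1}(y)]$ is non-zero and does not depend on $y\in\R^d\bs\{0\}$. Set $g_i=c_{p_i}$. Then for $L=p_i+Mp_j$,
\be\label{add}c_L=g_i+\sigma g_j,\mbox{ where }\sigma\mbox{ is the sign of }\det M.\ee
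In particular $g_i\ne\pm g_j$ for $i\ne j$.
\end{lem}

\nd For $y\ne 0$, the fibre $L^{-1}(y)$ meets $P_0$ in one point if $L=p_i$, and in two points if $L$ is mixed. So its class is defined and non-zero. The sets $F\cap L^{-1}(y)$ stay bounded when $y$ does, so a large sphere of the fibre can be translated to the nearby fibres without meeting $F$, and represents their classes too. Hence the class is locally constant on $\R^d\bs\{0\}$, which is connected.

Now let $L=p_i+Mp_j$, and take $y$ so large that $L^{-1}(y)$ misses $\overline B$. This fibre meets $F$ in exactly two points $a\in P_0^i$ and $b\in P_0^j$, so $c_L$ is the sum of the classes of two small spheres of the fibre, centered at $a$ and $b$. Near $a$ we have $F=P_0^i$. Take $h_0$ as in \eqref{slide}, with $T=P_0^i$ and $L'=p_i$. The homotopy $a+v+th_0(v)$, $0\le t\le 1$, moves the first sphere, without meeting $F$, to an ellipsoid around $a$ in $a+\ker p_i$. This last plane meets $F$ only at $a$. So the first sphere has class $\e_{P_0^i}(L,p_i)g_i=g_i$. Likewise the second has class $\e_{P_0^j}(L,p_j)g_j=\sigma g_j$.

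The last assertion holds because $c_L\ne 0$ and both signs $\sigma$ occur.\qed

For each projection $L$, consider the points that are alone in their fibre:
\be A_L=\{x\in R:\ Lx\ne 0,\ T_x\mbox{ exists},\ J_L(T_x)>0,\ F\cap(x+\ker L)=\{x\}\},\ee
and set $A_i=A_{p_i}$. These sets are measurable. Indeed, the points of $F$ that are not alone in their fibre form the union, over integers $k\ge 1$, of the closed sets $\{x\in F:x+v\in F\mbox{ for some }v\in\ker L,\ \frac1k\le|v|\le k\}$.

\begin{pro}\label{alone}
Let $L$ and $L'$ be two projections. Then
$$c_L=\e_{T_x}(L,L')\,c_{L'}\mbox{ for }\H^d\mbox{-almost every }x\in A_L\cap A_{L'}.$$
\end{pro}

If $F$ is a smooth surface near $x$, we just slide a small sphere from one fibre to the other, as above. In general, we show that $F$ does not have enough measure to block this motion at every scale.

\medskip

\nd Let $\Sigma$ be one of the submanifolds in $1^\circ$. Let $x_0\in\Sigma$ be such that $J_L$ and $J_{L'}$ are positive at $T=T_{x_0}\Sigma$, set $\e=\e_T(L,L')$, and suppose that $c_L\ne\e c_{L'}$. The set of such points $x_0$ is covered by countably many of any given neighborhoods of them. So it suffices to find a neighborhood $Y$ of $x_0$ in $\Sigma$ such that $Z=Y\cap A_L\cap A_{L'}$ is null.

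Take $h_0$ as in \eqref{slide}, and a Lipschitz function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty[$. The map $h(v)=\chi(|v|)h_0(v)$ is Lipschitz from $\ker L$ to $T$. Set
$$\Gamma=\{v+h(v):v\in\ker L\},\quad\Gamma_0=\{v+h(v):v\in\ker L,\ 1\le|v|\le 2\}.$$
Note that $0\in\Gamma\bs\Gamma_0$. Since $h$ is Lipschitz, there is $\beta>0$ such that all chords of $\Gamma$ make an angle at least $2\beta$ with $T$. Choose $Y$ compact, and so small that its chords make an angle at most $\beta$ with $T$. Then for all $r>0$,
\be\label{sep}|(z+r\gamma)-(z'+r\gamma')|\ge\sin\beta\,|z-z'|\mbox{ for }z,z'\in Y\mbox{ and }\gamma,\gamma'\in\Gamma.\ee

Let $z\in Z$, and look at the annulus $z+r\Gamma_0$. Its inner boundary is a sphere around $z$ in $z+\ker L$, and its outer boundary is an ellipsoid around $z$ in $z+\ker L'$. As $z$ is the only point of $F$ in these two fibres, the two boundaries, oriented by the parameter $v$, have classes $c_L$ and $\e c_{L'}$. These classes differ, so the annulus contains a point $w(z)\in F$.

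We have $w(z)\notin Y$. Otherwise \eqref{sep}, with $z'=w(z)$ and $\gamma'=0$, would give $w(z)=z$, whereas $0\notin\Gamma_0$. Thus $w(z)$ belongs to
$$F_r=\{w\in F:0<\dist(w,Y)\le r\max_{\gamma\in\Gamma_0}|\gamma|\}.$$
By \eqref{sep} again, $|w(z)-w(z')|\ge\sin\beta\,|z-z'|$. So $Z$ is the image of a subset of $F_r$ by a $(\sin\beta)^{-1}$-Lipschitz map, and
$$\H^d(Z)\le(\sin\beta)^{-d}\H^d(F_r).$$
The sets $F_r$ have finite measure and decrease to the empty set as $r\to 0$. Hence $\H^d(Z)=0$.\qed

\section{Stability of $P_0$}

Let $F=R\cup W$ satisfy \eqref{setting}. For a continuous function $f$ on $G(n,d)$, set
\be I(f)=\int_{R\cap B}f(T_x)d\H^d(x)-v(d)\sum_{i=1}^mf(P_0^i).\ee
Thus $I$ is linear, and $\Delta:=I(1)=\H^d(R\cap B)-mv(d)$ is the excess of area. Let $\LL$ be the finite set of Lemma \ref{decomp}. In this section, constants depend only on $m$ and $d$.

\begin{thm}[Stability of $P_0$]\label{stable}
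There is a constant $C_0=C_0(m,d)>0$ such that if $F$ satisfies \eqref{setting} and
\be\label{generic}\H^d(L(W))=0\mbox{ for all }L\in\LL\cup\{p_1,\cdots,p_m\},\ee
then $\Delta\ge 0$, and $|I(f)|\le C_0\|f\|\Delta$ for all $f\in C^2(G(n,d))$.
\end{thm}

\nd For $L$ as in \eqref{generic}, set $N_L(y)=\sharp(F\cap L^{-1}(y))$. Since $c_L\ne 0$, we have $N_L(y)\ge 1$ for $y\ne 0$. The corresponding number for $P_0$ is $n_L=1$ if $L=p_i$, and $n_L=2$ if $L$ is mixed. Apply the area formula to $R\cap B$ and to $P_0\cap B$. By \eqref{generic}, and since $F\bs B=P_0\bs B$,
\be\label{count}I(J_L)=\int_{\R^d}(N_L(y)-n_L)dy.\ee
The area formula also shows that almost no fibre meets the part of $R$ where $T_x$ does not exist or $J_L(T_x)=0$. Together with \eqref{generic}, this gives
\be\label{single}\{N_L=1\}=L(A_L)\mbox{ up to a null set.}\ee

\medskip

\noindent\textbf{Step 1: the projections $p_i$.} By \eqref{count} and Lemma \ref{sum},
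\be\label{zero}I(J_i)\ge\H^d(\{N_{p_i}\ge 2\})\ge 0\quad\mbox{and}\quad\sum_iI(J_i)\le\Delta.\ee
In particular $\Delta\ge 0$. For $0<|y|<1$ the fibre $p_i^{-1}(y)$ does not meet $F\bs B$. So by \eqref{single}, almost every such $y$ lies in $p_i(A_i\cap B)$ or in $\{N_{p_i}\ge 2\}$. Therefore
\be\label{cover}v(d)\le\int_{A_i\cap B}J_i(T_x)d\H^d(x)+I(J_i).\ee

Since $g_i\ne\pm g_j$, Proposition \ref{alone} shows that $A_i\cap A_j$ is null for $i\ne j$. So we may define, almost everywhere on $R$,
$$e(x)=1-J_l(T_x)\mbox{ if }x\in A_l,\qquad e(x)=1\mbox{ if }x\notin\cup_lA_l.$$
We have $e=0$ almost everywhere outside $B$, because $P_0^l\bs\overline B\subset A_l$. Summing \eqref{cover} over $i$ and using \eqref{zero}, we obtain
\be\label{tilt}\int_Re\,d\H^d=\H^d(R\cap B)-\sum_i\int_{A_i\cap B}J_i(T_x)d\H^d(x)\le\Delta+\sum_iI(J_i)\le 2\Delta.\ee

\medskip

\noindent\textbf{Step 2: the mixed projections.} Let $L=p_i+Mp_j\in\LL$, and let $\sigma$ be the sign of $\det M$. We claim that
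\be\label{claim}J_L(T_x)\le Ce(x)\mbox{ for almost every }x\in A_L.\ee
Recall that $J_L$ is bounded. There are four cases.

1) If $x$ belongs to no $A_l$, then $e(x)=1$.

2) If $x\in A_l$ with $l\ne i,j$, then \eqref{claim} is \eqref{kill}.

3) For almost every $x\in A_L\cap A_i$, Proposition \ref{alone} and \eqref{add} give $g_i+\sigma g_j=\e_{T_x}(L,p_i)g_i$. Since $g_j\ne 0$, this forces $\e_{T_x}(L,p_i)=-1$. But $\e_T(L,p_i)=1$ for all $T$ in a fixed neighborhood of $P_0^i$. So $T_x$ lies outside this neighborhood, and $e(x)=1-J_i(T_x)\ge C^{-1}$.

4) In the same way, for almost every $x\in A_L\cap A_j$ we have $\e_{T_x}(L,p_j)=-\sigma$, since $g_i\ne 0$. But $\e_T(L,p_j)=\sigma$ near $P_0^j$, so again $e(x)\ge C^{-1}$.

This proves \eqref{claim}. Now $N_L-2$ is negative only where $N_L=1$. So by \eqref{count}, \eqref{single}, \eqref{claim} and \eqref{tilt},
\be\label{first}I(J_L)\ge-\H^d(L(A_L))=-\int_{A_L}J_L(T_x)d\H^d(x)\ge-C\Delta.\ee

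\medskip

\noindent\textbf{Step 3: a general function.} Let $\|f\|\le 1$, and decompose $f$ as in Lemma \ref{decomp}. The remainder $\rho$ vanishes at the $P_0^l$, and $|\rho(T_x)|\le Ce(x)$ almost everywhere. Hence $|I(\rho)|\le C\Delta$ by \eqref{tilt}. We have $0\le I(J_i)\le\Delta$ by \eqref{zero}. Since $b_L\ge 0$, \eqref{first} now yields
$$I(f)=\sum_ia_iI(J_i)+\sum_{L\in\LL}b_LI(J_L)+I(\rho)\ge-C_0\Delta.$$
The same holds for $-f$, and the theorem follows by homogeneity.\qed

\section{Conclusion}

We now prove Theorem \ref{main}. Set $E=\cup_iP^i$, and let $\Lambda:\R^n\to\R^n$ be a linear map that sends each $P_0^i$ isometrically onto $P^i$. The diagonal blocks of $\Lambda^t\Lambda$ are the identity, and by \eqref{angle} its other blocks have norm at most $\cos\theta$. The Jacobian
$$J_\Lambda(T)=\big[\det(\langle\Lambda^t\Lambda u_a,u_b\rangle)_{1\le a,b\le d}\big]^{1/2}$$
is a smooth function of the pair $(\Lambda^t\Lambda,T)$ as long as $\Lambda$ is invertible, and it equals 1 when $\Lambda^t\Lambda=Id$. So we can fix $\theta=\theta(m,d)<\frac\pi2$ such that \eqref{angle} implies that $\Lambda$ is invertible and
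\be\label{small}C_0\|J_\Lambda-1\|\le 1.\ee

Let $F'$ be a topological competitor of $E$. We may assume that $\H^d(F'\bs E)<\infty$. By Remark \ref{span}, the set $F=\Lambda^{-1}(F')$ spans $P_0$. After a dilation, we may assume that $F$ coincides with $P_0$ outside $B(0,\frac12)$. Then \eqref{setting} holds, and we can take $W\subset B(0,\frac12)$. Since $F'$ and $E$ coincide outside $\Lambda(B)$, what we have to prove is
\be\label{goal}\H^d(\Lambda(F\cap B))\ge\H^d(\Lambda(P_0\cap B)).\ee

Suppose first that $F$ satisfies \eqref{generic}, as it does when it is rectifiable. By the area formula, Theorem \ref{stable} and \eqref{small},
$$\H^d(\Lambda(R\cap B))-\H^d(\Lambda(P_0\cap B))=I(J_\Lambda)=\Delta+I(J_\Lambda-1)\ge(1-C_0\|J_\Lambda-1\|)\Delta\ge 0,$$
which gives \eqref{goal}.

In general we rotate $W$ a little. For a projection $L$ and $Q\in SO(n)$, the map $L\circ Q$ factors through the orthogonal projection on the $d$-plane $Q^{-1}((\ker L)^\perp)$. So by $3^\circ$, $L(Q(W))$ is null for almost every $Q$. Choose rotations $Q_k\to Id$ for which this holds for each of the finitely many maps $L$ in \eqref{generic}. Let $\psi$ be a smooth function with compact support in $B$, equal to 1 on $B(0,\frac12)$, and set
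$$\varphi_k(x)=x+\psi(x)(Q_kx-x).$$
For $k$ large, $\varphi_k$ is a diffeomorphism of $\R^n$ which is the identity outside $B$. By Remark \ref{span}, $\varphi_k(F)$ satisfies \eqref{setting}. Its purely unrectifiable part is $Q_k(W)$, so it also satisfies \eqref{generic}. By the first case,
$$\H^d(\Lambda(P_0\cap B))\le\H^d(\Lambda\circ\varphi_k(F\cap B))\le\operatorname{Lip}(\Lambda\circ\varphi_k\circ\Lambda^{-1})^d\,\H^d(\Lambda(F\cap B)).$$
The Lipschitz constants tend to 1. This gives \eqref{goal}, and Theorem \ref{main} is proved.\qed

\section{A corollary and a question}

For rectifiable competitors, the only property of $J_\Lambda$ that we used is \eqref{small}. So the result extends to energies that do not come from a Euclidean metric.

\begin{cor}
Let $\Phi\in C^2(G(n,d))$ satisfy $C_0\|\Phi-1\|\le 1$. If $F$ is a rectifiable topological competitor of $P_0$ with $F\bs B=P_0\bs B$ and $\H^d(F\cap B)<\infty$, then
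$$\int_{F\cap B}\Phi(T_xF)d\H^d(x)\ge\int_{P_0\cap B}\Phi(T_xP_0)d\H^d(x).$$
\end{cor}

\nd By Remark \ref{span} and Theorem \ref{stable}, $I(\Phi)=\Delta+I(\Phi-1)\ge 0$.\qed

\begin{rem}
The constants $C_0$ and $\theta(m,d)$ depend only on finitely many explicit functions on $G(n,d)$, and could in principle be computed. We have not tried to optimize them. It would be interesting to know how close a better choice of mixed projections can come to the angles for which minimality is known to fail \cite{La94}.
\end{rem}

\renewcommand\refname{References}
\end{document}
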